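# Nearly tight approximability of subset-constrained inverse matroid optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bérczi, Mendoza-Cadena and Soto studied how to perturb the weights of a matroid as little as possible so that some maximum-weight basis lies in a given set. They proved that the $\ell_1$ version is NP-hard for graphic matroids and asked whether it can be approximated. We answer this for every $\ell_p$-norm with rational $p\ge1$. For graphic matroids on $n$ elements, the best polynomial-time ratio is $(\log n)^{1/p\pm o(1)}$, unless NP has quasi-polynomial algorithms. For matroids given by an oracle, it is $\Theta((n/\log n)^{1/p})$. For the partial inverse spanning tree problem with $k$ forced edges, we improve the ratio from $k^{1/p}$ to $O((\log k)^{1/p})$. The lower bound for graphs goes through a $\log^{1-\varepsilon}n$ hardness result for Priority Steiner Tree.

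## 1. Introduction

Let $M$ be a matroid on a set $S$ of size $n$, with rational weights $w$. Let $A\subseteq S$ be a spanning set of *allowed* elements. The elements of $F=S\setminus A$ are *forbidden*, and $k=|F|$.

A real weight function $w'$ is *feasible* if some maximum $w'$-weight basis is contained in $A$. The problem **IM-Exists** asks for a feasible $w'$ minimizing $\|w'-w\|_p$. We write OPT for the minimum. Throughout, $p\ge1$ is a fixed rational.

Passing to $(M^*,-w)$ turns forbidden elements into forced elements. So the cographic case is the classical *partial inverse spanning tree problem*, in which a given forest must lie in an optimal tree.

### Previous results

Bérczi, Mendoza-Cadena and Soto [1] classified IM-Exists and five related problems under $\ell_1$ and $\ell_\infty$. All are polynomial except IM-Exists under $\ell_1$, which is strongly NP-hard even for graphic matroids. They ask about other distance measures (Question 1) and about approximation guarantees (Question 4).

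For the partial inverse spanning tree problem, Li, Zhang and Du [2] proved APX-hardness when weights may only decrease. Li, Zhang, Yang, Zhang and Du [3] gave a $k^{1/p}$-approximation for weighted $\ell_p$-norms with bounds on the changes. This is still the ratio reported in the November 2026 account [4].

Priority Steiner Tree with $L$ priorities has an $O(\min\{\log n,L\})$-approximation [5]. The best hardness bound known to us is $\Omega(\log\log n)$, due to Chuzhoy, Gupta, Naor and Sinha [6], assuming $\mathrm{NP}\not\subseteq\mathrm{DTIME}(n^{O(\log\log\log n)})$; see also [7].

Steiner problems with fixed priorities are special cases of nonuniform buy-at-bulk network design, for which Gholami and Hajiaghayi [8] recently announced tight approximation and integrality-gap results. We have not been able to compare with their full text. We do not use it, and we claim no new algorithmic bound for fixed priorities.

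### New results

**Theorem A (hardness).** For graphic matroids, IM-Exists under $\ell_p$ has no polynomial-time approximation with

1. any constant ratio, unless $\mathrm P=\mathrm{NP}$;
2. ratio $(\log n)^{(1-\varepsilon)/p}$ for a fixed $\varepsilon>0$, unless $\mathrm{NP}\subseteq\mathrm{DTIME}(2^{\operatorname{polylog}n})$;
3. ratio $o\big((\log n/(\log\log n)^2)^{1/p}\big)$, unless $\mathrm{NP}\subseteq\bigcap_{\gamma>0}\mathrm{DTIME}(2^{n^\gamma})$.

The same three statements, with $p=1$, hold for Priority Steiner Tree.

**Theorem B (algorithms).** IM-Exists under $\ell_p$ has a deterministic polynomial-time approximation with ratio

- $O(\log^{1/p}(k+2))$ for graphic and cographic matroids;
- $O(\log^{2/p}(k+2))$ for regular matroids given by a totally unimodular matrix.

This also holds for weighted $\ell_p$-norms and with bounds on the individual changes.

**Theorem C (general matroids).** With an independence oracle, the best ratio achievable in polynomial time is $\Theta((n/\log n)^{1/p})$. The lower bound is unconditional and applies to randomized algorithms.

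The other five problems of [1] impose the following conditions. **IM-All** requires every basis in $A$ to be optimal. **IM-Only** requires the optimal bases to be exactly those in $A$. **IM-Not-Exists**, **IM-Not-All** and **IM-Not-Only** require the negations of the three positive conditions.

**Theorem D (the other variants).** Let $p\ge2$ be an integer, and require $w$ and $w'$ to be integral. Then IM-All, IM-Only, IM-Not-All and IM-Not-Only are polynomial. IM-Not-Exists, which is polynomial under both $\ell_1$ and $\ell_\infty$ by [1], is strongly NP-hard for binary matroids.

We do not claim that Theorem B is tight for cographic or regular matroids.

## 2. Preliminaries

Write $X[x\ge t]=\{e\in X:x(e)\ge t\}$. The greedy algorithm gives the following criterion [1, Lemma 4.2]:

$$w'\text{ is feasible}\iff f\in\operatorname{cl}\big(A[w'\ge w'(f)]\big)\text{ for every }f\in F.\tag{1}$$

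For $d\ge0$, let $w^d$ equal $w+d$ on $A$ and $w-d$ on $F$. By (1), raising allowed weights and lowering forbidden weights preserves feasibility. Hence some optimal solution has the form $w^d$, and feasibility of $w^d$ is monotone in $d$.

By scaling, we assume that $w$ is integral. Put $W=\max w-\min w$. By (1), applying one nondecreasing function to all weights also preserves feasibility. This has two consequences.

- Clipping to $[\min w,\max w]$ shows that changes larger than $W$ are unnecessary.
- Rounding to the nearest integer shows that, if $w$ is infeasible, every feasible solution changes some weight by at least $1/2$.

Our algorithms first test $w$, so they may assume $\mathrm{OPT}\ge1/2$.

## 3. Hardness for graphs

We use the following special case of Priority Steiner Tree. A graph has a root, *paid* edges, *free* edges and *terminals*. Each free edge and each terminal has a class in $\{1,\dots,L\}$. A set $X$ of paid edges is a *solution* if every terminal of class $i$ can reach the root using $X$ and free edges of class at most $i$. The goal is to minimize $|X|$.

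We reduce from 3SAT, with three distinct variables in each clause and every variable occurring in some clause. By the PCP theorem [9], there is an absolute constant $\delta>0$ such that it is NP-hard to distinguish satisfiable formulas from *far* formulas. A formula is far if every assignment falsifies at least a $3\delta$ fraction of its clauses.

**Proposition 1.** Given a formula of size $m$ and an integer $L\ge2$, one can construct in time $(mL)^{O(L)}$ a connected instance with $L$ classes and an integer $b$ with the following properties.

- If the formula is satisfiable, there is a solution of size $b^L$.
- If it is far, every solution has size at least $b^LL/(2T)$, where $T=2+8\ln(2L)/\delta$.

Using priorities to expose successively finer subdivisions is an idea of [6]. The critical branching process below is inspired by Halperin and Krauthgamer [10]. Here we test at every depth of a series-parallel recursion, and we use small-bias bits to keep the growth per level polynomial.

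### 3.1 Construction

**Labelings.** A *block* is a variable or a clause. The labels of a variable are $0$ and $1$. The labels of a clause are its seven satisfying assignments. A *labeling* $\sigma$ chooses one label for each block.

Let $I$ be the set of pairs $(C,x)$ such that variable $x$ occurs in clause $C$. Put

$$\Delta_\sigma(C,x)=\sigma(C)(x)-\sigma(x)\in\{-1,0,1\}.$$

A satisfiable formula has a labeling with $\Delta_\sigma\equiv0$. For a far formula, every labeling has $\Delta_\sigma\ne0$ on at least a $\delta$ fraction of $I$.

**Small-bias bits.** We use the powering construction of [11]. Let $q$ be least with $2^q\ge6L^2/\delta$, and identify $\mathbb F_{2^q}$ with $\mathbb F_2^q$ as a vector space. A *name* is a polynomial $\pi\in\mathbb F_2[z]$ of degree less than $3L$. There are $8^L$ names.

For $\omega=(z,v,c)$ in $\Omega=\mathbb F_{2^q}\times\mathbb F_2^q\times\mathbb F_2$, put $\beta_\pi(\omega)=\langle v,\pi(z)\rangle+c$. For uniform $\omega$, each $\beta_\pi$ is an unbiased bit. Distinct names satisfy

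$$0\le\mathbb E(-1)^{\beta_\pi+\beta_{\pi'}}=\Pr_z[\pi(z)=\pi'(z)]\le\frac{\delta}{2L}.\tag{2}$$

Let $R=I\times\Omega$ be the set of *seeds*. Put $\Lambda=R\times\{0,1\}$ and $b=|\Lambda|=O(mL^4)$.

**The graphs $G_0,\dots,G_L$.** The edges of $G_i$ are called *$i$-cells*. Each has an *address* in $\Lambda^i$. At most $5^i$ cells will share an address, and we give cells with the same address distinct names. We write $\beta_\nu$ for the bit associated with the name of cell $\nu$.

The graph $G_0$ is a single edge with the empty address. One of its ends is the root.

Let $\nu$ be an $i$-cell with address $g$, where $i<L$. Let $a$ be a label of a block $y$. The triple $(\nu,y,a)$ *accepts* the seed $((C,x),\omega)$ if

$$\big(y=x\text{ and }a=\beta_\nu(\omega)\big)\quad\text{or}\quad\big(y=C\text{ and }a(x)\ne\beta_\nu(\omega)\big).$$

Every triple accepts at least one seed. Form a path $P(\nu,y,a)$ having two consecutive edges for each accepted seed $r$. Give these two edges the addresses $g(r,0)$ and $g(r,1)$. Their common vertex is a *port of type $(g,r)$*.

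To obtain $G_{i+1}$, replace every $i$-cell $\nu$ by the following gadget. For each block $y$, join the paths $P(\nu,y,a)$ in parallel over its labels $a$. Then join the resulting networks in series over all blocks.

For fixed $\nu$ and $r$, one variable label and at most four clause labels accept $r$. This proves the bound $5^i$ by induction, and shows that every address occurs. In particular, $G_L$ has at most $(5b)^L$ edges.

**The instance.** The paid edges are the edges of $G_L$. For $1\le i\le L$ and $(g,r)\in\Lambda^{i-1}\times R$, add a new terminal of class $i$. Join it by free edges of class $i$ to all ports of type $(g,r)$.

### 3.2 Crossings and the satisfiable case

Simple paths between the two ends of the gadget of $\nu$ correspond to labelings $\sigma$. Let $r=((C,x),\omega)$ and $j\in\{0,1\}$. The number of edges with address $g(r,j)$ on the path for $\sigma$ is

$$\mathbf 1[\sigma(x)=\beta_\nu(\omega)]+\mathbf 1[\sigma(C)(x)\ne\beta_\nu(\omega)]
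=1+(-1)^{\beta_\nu(\omega)}\Delta_\sigma(C,x).\tag{3}$$

This has average $1$ over the seeds, so each such path has exactly $b$ edges.

For a cell $\nu$, let $G[\nu]$ be the subgraph of $G_L$ that eventually replaces it. It meets the rest of $G_L$ only at the ends of $\nu$. A *crossing* of $\nu$ is a simple path in $G[\nu]$ between these ends.

A crossing $P$ of an $s$-cell has exactly $b^{L-s}$ edges. For each $i\ge s$, it induces a path in $G_i$, and we say that $P$ *uses* the cells on that path. Equivalently, $P$ uses an $i$-cell $\mu$ if it shares an edge with $G[\mu]$. It determines a labeling $\sigma_\mu$ for each used $i$-cell $\mu$ with $i<L$.

Suppose that the formula is satisfiable. Cross the $0$-cell using a labeling with $\Delta_\sigma\equiv0$ everywhere. By (3), this path uses exactly one cell of each address. It therefore contains the root and a port of every type. So it is a solution of size $b^L$.

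### 3.3 The far case

For a crossing $P$, let $N_i(P)$ be the number of distinct addresses of the $i$-cells that it uses.

**Lemma 2.** If the formula is far, every crossing $P$ of an $s$-cell satisfies

$$\sum_{i=s}^L\frac{N_i(P)}{b^{i-s}}\le T.$$

*Proof.* Let $g$ be the address of the cell. Choose independent uniform letters $\lambda_1,\dots,\lambda_{L-s}\in\Lambda$. Let $Z_h$ be the number of cells with address $g\lambda_1\cdots\lambda_h$ used by $P$. Then $Z_0=1$, and the sum in the lemma is the expected number of indices $h$ with $Z_h>0$.

Condition on the first $h$ letters, and suppose that $Z_h=z$. Let $((C,x),\omega)$ be the seed in the next letter. By (3),

$$Z_{h+1}-z=\sum_\mu(-1)^{\beta_\mu(\omega)}\Delta_{\sigma_\mu}(C,x),$$

where $\mu$ runs over the $z$ cells counted by $Z_h$. Thus $(Z_h)$ is a martingale and $0\le Z_{h+1}\le2Z_h$.

These $z$ cells have distinct names, and $\omega$ is independent of $(C,x)$. In the square of the sum, each diagonal term has expectation at least $\delta$. By (2), each off-diagonal term has expectation at least $-\delta/(2L)$. So for $1\le z\le L$,

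$$\mathbb E(Z_{h+1}-z)^2\ge\delta z-\frac{\delta z^2}{2L}\ge\frac{\delta z}{2}.$$

Let $\Phi(z)=z\ln z$, with $\Phi(0)=0$. Since $\Phi''\ge1/(2z)$ on $(0,2z]$,

$$\Phi(z')\ge\Phi(z)+\Phi'(z)(z'-z)+\frac{(z'-z)^2}{4z}\qquad(0\le z'\le2z).$$

Hence $\Phi(Z_h)$ increases by at least $\delta/8$ in conditional expectation whenever $1\le Z_h\le L$.

Let $\tau$ be the first $h$ for which $Z_h=0$, or $Z_h\ge L$, or $h=L-s$. This stopping time is bounded, so $\mathbb EZ_\tau=1$. Also $Z_\tau\le2L$. Therefore

$$\frac\delta8\,\mathbb E\tau\le\mathbb E\Phi(Z_\tau)\le\ln(2L),\qquad\Pr[Z_\tau\ge L]\le\frac1L.$$

Zero is absorbing, so the number of indices with $Z_h>0$ is at most $\tau+1+L\cdot\mathbf 1[Z_\tau\ge L]$. Its expectation is at most $T$. ∎

Now let $X$ be any solution. Call a cell *crossed* if $X$ contains a crossing of it.

**Claim.** For each $1\le i\le L$, at least $b^i/2$ addresses belong to crossed $i$-cells.

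*Proof.* Take the class-$i$ terminal $(g,r)$ and an admissible simple path from it to the root. The path first goes to a port of type $(g,r)$. This port has only one free edge and has degree two in $G_i$. So the path next enters $G[\mu]$ for a cell $\mu$ with address $g(r,0)$ or $g(r,1)$.

The root is not an internal vertex of $G[\mu]$. All free edges at internal vertices have class greater than $i$. The path must therefore reach the other end of $\mu$ inside $G[\mu]$, so $\mu$ is crossed. The $b^i/2$ terminals of class $i$ give distinct addresses. ∎

Process the cells of $G_1,\dots,G_L$ in this order. Whenever $\nu$ is crossed and $G[\nu]$ contains no edge of a previously selected path, select a crossing of $\nu$ contained in $X$. Write $s(P)=s$ if the selected path $P$ crosses an $s$-cell in this way.

The selected paths are edge-disjoint. Every crossed $i$-cell is used by a selected path with $s(P)\le i$. By the claim,

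$$\sum_{P:\,s(P)\le i}\frac{N_i(P)}{b^i}\ge\frac12\qquad(1\le i\le L).$$

Summing over $i$ and applying Lemma 2 gives

$$\frac L2\le T\sum_Pb^{-s(P)}=\frac{T}{b^L}\sum_P|P|\le\frac{T|X|}{b^L}.$$

This proves Proposition 1. ∎

### 3.4 Proof of Theorem A

Take the instance of Proposition 1. Let $E_0$ be its set of paid edges, which is itself a solution, and let $z^*$ be the minimum size of a solution. Put $\theta_i=4L-2i+1$ and $Q=(4L)^{\lceil p\rceil}|E_0|+1$. Build an IM-Exists instance as follows.

- Each paid edge is allowed and has weight $0$.
- Each free edge of class $i$ becomes a path of $Q$ allowed edges of weight $\theta_i$.
- Each terminal of class $i$ is joined to the root by $Q$ parallel forbidden edges of weight $\theta_i$.

The allowed edges form a connected spanning subgraph, and $n=(mL)^{O(L)}$. We claim that

$$2L\,(z^*)^{1/p}\le\mathrm{OPT}\le4L\,(z^*)^{1/p}.\tag{4}$$

For the upper bound, raise the edges of a minimum solution to $4L$ and apply (1).

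For the lower bound, let $w'$ be optimal. Since $\mathrm{OPT}^p<Q$, every subdivided free edge and every parallel bundle contains an edge changed by less than $1$. By (1), each terminal of class $i$ has an allowed path to the root on which all weights exceed $\theta_i-1$.

This path cannot traverse a free edge of class $j>i$, because its subdivision contains an edge of weight below $\theta_j+1\le\theta_i-1$. Since $\theta_i-1\ge2L$, the paid edges with $w'>2L$ form a solution. This proves (4).

Thus there is a constant $c>0$ such that any ratio below $(cL/\log L)^{1/p}$ distinguishes satisfiable formulas from far ones. It remains to choose $L$.

1. Take $L$ to be a large constant. The reduction is polynomial.
2. For $0<\varepsilon<1$, take $L=\lceil(\log m)^{2/\varepsilon}\rceil$. The reduction is quasi-polynomial and $\log n=O(L^{1+\varepsilon/2})$. Hence $(\log n)^{1-\varepsilon}=o(L/\log L)$.
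3. Take $L=\lceil m^\gamma\rceil$ for any fixed $\gamma>0$. The reduction takes time $2^{O(m^\gamma\log m)}$, and $\log n/(\log\log n)^2=O_\gamma(L/\log L)$.

The same choices in Proposition 1 give the statements for Priority Steiner Tree. ∎

## 4. Approximation algorithms

The algorithm must decide both how far to lower the forbidden elements and which allowed elements to raise. We first separate these two decisions.

### 4.1 Choosing the levels of the forbidden elements

In the *level problem*, we are given a finite ordered set $\Theta$ and explicit cost tables $\kappa_e:\Theta\to\mathbb Q_{\ge0}$. For $e\in A$, the table is nondecreasing and vanishes at $\min\Theta$. For $f\in F$, it is nonincreasing.

Given $t\in\Theta^F$, a vector $x\in\Theta^A$ *serves* $f$ if $f\in\operatorname{cl}(A[x\ge t_f])$. Put $\kappa(x)=\sum_{e\in A}\kappa_e(x(e))$. We seek $t$ and an $x$ serving all of $F$ that minimize $\kappa(x)+\sum_f\kappa_f(t_f)$.

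A *$\Gamma$-certified algorithm* is a deterministic polynomial-time algorithm that, given $t$, returns an $x$ serving all of $F$ and numbers $\alpha_f(t)\ge0$ such that

$$\kappa(x)\le\Gamma\sum_{f\in F}\alpha_f(t),\qquad
\sum_{f\text{ served by }x^*}\alpha_f(t)\le\kappa(x^*)\quad\text{for every }x^*\in\Theta^A.\tag{5}$$

The next lemma combines threshold rounding [12] with the round-or-cut method [13].

**Lemma 3.** A $\Gamma$-certified algorithm yields a polynomial-time $4(\Gamma+1)$-approximation for the level problem.

*Proof.* Scale the costs to integers. For $K\ge0$, let $\mathcal P_K$ consist of the vectors $y\ge0$ satisfying

$$\sum_\theta y_{f\theta}=1\quad(f\in F),\qquad\sum_{f,\theta}\kappa_f(\theta)y_{f\theta}\le K,\tag{6}$$

$$\sum_f\alpha_f(t)\sum_{\theta\ge t_f}y_{f\theta}\le K\quad(t\in\Theta^F).\tag{7}$$

Suppose that $(x^*,t^*)$ is a solution of cost at most $K$. For any $t$, the vector $x^*$ serves each $f$ with $t_f\le t_f^*$. By (5), the indicator vector of $t^*$ lies in $\mathcal P_K$.

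Run the ellipsoid method on $\mathcal P_K$. At a query point $y$, first check nonnegativity and (6). If these hold, let $t_f$ be the largest level with $\sum_{\theta\ge t_f}y_{f\theta}\ge1/2$. Run the certified algorithm on $t$. If (7) fails for this $t$, return it as a separating inequality. Otherwise stop and output $(x,t)$.

On stopping, (7) gives $\sum_f\alpha_f(t)\le2K$, so $\kappa(x)\le2\Gamma K$. More than half of the mass of $y_f$ lies at levels at most $t_f$. Since $\kappa_f$ is nonincreasing, (6) gives $\sum_f\kappa_f(t_f)\le2K$.

All the inequalities have polynomial encoding length. So in polynomial time the method either stops as above or proves that $\mathcal P_K$ is empty [14, Chapter 6]. Try $K=0,1,2,4,\dots$ until it outputs a solution. This happens with $K$ at most twice the optimum. ∎

### 4.2 Graphic matroids

Write $H_j$ for the $j$th harmonic number. The next proof adapts the harmonic analysis of greedy Steiner algorithms (cf. [5]) so that it produces the certificate (5).

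**Lemma 4.** Graphic matroids have a $2H_{2k}$-certified algorithm.

*Proof.* Start with $x\equiv\min\Theta$. Give each $f\in F$ two pebbles, one on each end. We maintain that each pebble of $f$ is connected to its starting vertex in $A[x\ge t_f]$.

Call $f$ *open* if its pebbles are on different vertices. A vertex $v$ is *active* if it holds a pebble of an open edge. Let $f(v)$ be such an edge with largest $t_f$, and put $\tau(v)=t_{f(v)}$.

For a level $\theta$, give each allowed edge the length $\ell_\theta(e)=0$ if $x(e)\ge\theta$, and $\ell_\theta(e)=\kappa_e(\theta)$ otherwise.

While there are $j>0$ active vertices, do the following.

1. Over all distinct active $u,v$ with $\tau(v)\le\tau(u)$, find an allowed $u$–$v$ path of minimum $\ell_{\tau(v)}$-length. Call this length $\lambda_j$.
2. Raise $x$ to at least $\tau(v)$ along the path.
3. Move all pebbles of open edges at $v$ to $u$.

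The path exists because $A$ is spanning. The step preserves the invariant, costs at most $\lambda_j$, and decreases the number of active vertices. At the end, every $f$ is served.

Choose an iteration maximizing $j\lambda_j$. Then the final $x$ satisfies $\kappa(x)\le H_{2k}\,j\lambda_j$. From now on, use the state at the start of this iteration, write $\lambda=\lambda_j$, and set

$$\alpha_f=\frac\lambda2\,\big|\{v\text{ active}:f(v)=f\}\big|.$$

If there are no iterations, set $\alpha=0$. The first inequality of (5) holds.

For the second, fix $x^*$ and put $\ell^*(e)=\kappa_e(x^*(e))$. Let $V^*$ be the set of active vertices $v$ such that $x^*$ serves $f(v)$. For $v\in V^*$, the invariant gives a simple path $Q_v$ from $v$ to the other pebble of $f(v)$ on which $\max(x,x^*)\ge\tau(v)$. Therefore

$$\ell_\theta\le\ell^*\text{ on }Q_v\qquad\text{for every }\theta\le\tau(v).\tag{8}$$

Both ends of $Q_v$ are active, so $\ell^*(Q_v)\ge\lambda$.

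Regard each edge as a segment of length $\ell^*(e)$, and take the half-open initial portion of $Q_v$ of length $\lambda/2$. If the portions for distinct $u,v\in V^*$ met, then $Q_u\cup Q_v$ would contain a $u$–$v$ path of $\ell^*$-length less than $\lambda$. By (8) with $\theta=\min(\tau(u),\tau(v))$, this contradicts the choice of $\lambda$.

The portions are thus disjoint, and $\kappa(x^*)\ge|V^*|\lambda/2$. This is the second inequality of (5). ∎

### 4.3 Cographic and regular matroids

The *corank* of a matroid is its size minus its rank. We need a bound on shortest circuits. Bounds of this type are studied in [15]; we include a proof.

**Lemma 5.** Let $N$ be a matroid of corank $j\ge1$ with nonnegative lengths, in which every circuit has length at least $1$. Its total length is at least $(j+1)/2$ if $N$ is cographic. It is at least $g(j+2)$ if $N$ is regular, where $g(z)=z/(10\ln z)$.

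*Proof.* If $N$ is cographic, it is the bond matroid of a connected graph on $j+1$ vertices. The cut around each vertex contains a circuit of $N$. Summing over the vertices gives the first bound.

For regular $N$, use induction on its size. On $[3,\infty)$, the function $g$ is increasing and subadditive.

A coloop can be deleted. In a series pair, one element can be contracted and its length added to the other. Both operations preserve the corank and the hypothesis, and neither increases the total length. So assume that $N^*$ is simple. The bound is immediate if $g(j+2)\le1$, which covers $R_{10}$. It also holds if $N$ is cographic.

Suppose that $N$ is the cycle matroid of a connected graph. Either the graph has a loop, or it has minimum degree at least three and at most $2j-2$ vertices. By breadth-first search, it has a cycle with $q\le2\log_2(2j)+2$ edges. In particular, $q+2\le10\ln(j+2)$. Deleting this cycle leaves corank $j'\ge j-q$. If $j'=0$, then $g(j+2)\le1$. Otherwise, by induction the total length is at least

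$$1+g(j'+2)\ge1+\frac{j-q+2}{10\ln(j+2)}\ge g(j+2).$$

In the remaining case we use Seymour's theorem [16] in this form: a regular matroid that is not graphic, cographic or $R_{10}$ has a partition $(X,Y)$ with

$$d=r(X)+r(Y)-r(N)\le2,\qquad|X|,|Y|\ge2^d.$$

If $X$ were independent, it would have rank $d$ in the simple binary matroid $N^*$, forcing $|X|\le2^d-1$. The same applies to $Y$. So the two restrictions have coranks $j_1,j_2\ge1$, with $j_1+j_2=j-d$. By induction, the total length is at least $g(j_1+2)+g(j_2+2)\ge g(j+2)$. ∎

**Lemma 6.** There is a $\sigma H_k$-certified algorithm, with $\sigma=2$ for cographic matroids and $\sigma=10\ln(k+2)$ for regular matroids.

*Proof.* Start with $x\equiv\min\Theta$ and $U=F$. A *candidate* is a pair $(f,C)$ in which $f\in U$ and $C$ is a circuit with

$$f\in C\subseteq A\cup U[t\ge t_f].$$

Its price is $\sum_{e\in C\cap A}\kappa_e(t_f)$. While $j=|U|>0$, choose a candidate of minimum price $\lambda_j$. Raise $x$ to at least $t_f$ on $C\cap A$, and remove $f$ from $U$.

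Candidates exist because $A$ is spanning. To find a cheapest one for a given $f$, let $D$ be the totally unimodular matrix of the relevant restriction. Solve the linear program

$$\min\Big\{\sum_{e\in A}\kappa_e(t_f)|z_e|:Dz=0,\ z_f=1\Big\}.$$

An optimal solution decomposes conformally into multiples of $\{0,\pm1\}$ circuit vectors. One of these gives a cheapest circuit through $f$.

Each removed $f$ is spanned by $A[x\ge t_f]$ together with later-removed elements of level at least $t_f$. By reverse induction, the final $x$ serves all of $F$.

Choose an iteration maximizing $j\lambda_j$. Put $\alpha_f=\lambda_j/\sigma$ on the set $U$ at the start of that iteration, and $\alpha_f=0$ elsewhere. Then $\kappa(x)\le H_k\,j\lambda_j=\sigma H_k\sum_f\alpha_f$.

Fix $x^*$, and let $Y\subseteq U$ be the set that it serves. Let $B$ be a maximum $x^*$-weight basis of $M|A$. Then $B[x^*\ge\theta]$ spans $A[x^*\ge\theta]$ for every $\theta$. The matroid $N=M|(B\cup Y)$ has corank $|Y|$. Give $e\in B$ the length $\kappa_e(x^*(e))$, and give the elements of $Y$ length zero.

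Let $C$ be a circuit of $N$, and choose $f\in C\cap Y$ with smallest $t_f$. Then $C\cap Y\subseteq\operatorname{cl}(B[x^*\ge t_f])$. If some $e\in C\cap B$ had $x^*(e)<t_f$, we would have $e\in\operatorname{cl}(C-e)\subseteq\operatorname{cl}(B-e)$, which is impossible. So $(f,C)$ is a candidate whose price is at most the length of $C$.

Every circuit of $N$ therefore has length at least $\lambda_j$. Lemma 5 gives $\kappa(x^*)\ge\lambda_j|Y|/\sigma$, proving (5). ∎

### 4.4 Proof of Theorem B

After scaling, the objective is $(\sum_ec_ed_e^p)^{1/p}$ with positive integers $c_e$, subject to integer bounds $0\le d_e\le u_e\le W$. Only the bound in the helpful direction matters. If no bound is prescribed, take $u_e=W$. The instance has a solution exactly when $w^u$ is feasible.

Put $\eta=1/(2\sum_ec_e)$ and

$$\Theta=\{\min w\}\cup\{w(f)-\min(2^i\eta,u_f):f\in F,\ i\ge0\}.$$

This set has polynomial size. Let $\psi(d)$ be $d^p$ rounded up to an integer power of two, with $\psi(0)=0$.

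Level $\theta$ requires the move $d=(\theta-w(e))^+$ for $e\in A$, and $d=(w(e)-\theta)^+$ for $e\in F$. Set $\kappa_e(\theta)=c_e\psi(d)$ if $d\le u_e$. Otherwise set it to a number larger than $4(\Gamma+1)\sum_ec_e\psi(u_e)$. By (1), any solution of this level problem gives a feasible $w^d$.

Let $d^*$ be optimal for the original instance. For each $f$, round $d_f^*$ up to the next value $\min(2^i\eta,u_f)$. For each $e\in A$, take the largest level not exceeding $w(e)+d_e^*$. This gives a level solution respecting the bounds. Its moves are at most $2d_e^*+\eta$, so their norm is at most $2\,\mathrm{OPT}+1/2\le3\,\mathrm{OPT}$. Its cost is thus at most $2(3\,\mathrm{OPT})^p$, and also at most $\sum_ec_e\psi(u_e)$.

Lemma 3 therefore returns a solution that respects the bounds and has norm at most $3(8(\Gamma+1))^{1/p}\,\mathrm{OPT}$. Lemmas 4 and 6 supply the required values of $\Gamma$. ∎

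## 5. General matroids

Theorem C follows by taking $s=\Theta(\log n)$ in the next proposition. For the lower bound, choose the constant so that $2^{s-1}-1$ exceeds the given polynomial number of queries. The proof uses the standard partitioning [17] and hidden-set [18] techniques.

**Proposition 7.** Let $r=\lfloor n/3\rfloor$ and let $1\le s<r$ be an integer.

1. Ratio $4\lceil n/s\rceil^{1/p}$ is achievable in time $8^s$ times a polynomial.
2. An algorithm that achieves a ratio below $\frac12(r/s)^{1/p}$ with probability at least $1/2$ needs at least $2^{s-1}-1$ queries in the worst case, even for weights in $\{0,1\}$.

*Proof.* (1) Partition $S$ into $s$ nonempty parts of size at most $\lceil n/s\rceil$. Try every power of two $h\in[1/(2n),2nW]$ and every $z\in\mathbb Z_{\ge0}^s$ with $\sum_iz_i\le2s$. There are $\binom{3s}{s}\le8^s$ such vectors. Put $d=hz_i$ on part $i$, test $w^d$, and return the best feasible choice.

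Let $d^*$ be optimal. One of the values $h$ satisfies $\mathrm{OPT}\le hs^{1/p}\le2\,\mathrm{OPT}$. Let $z_i$ be the maximum of $\lceil d_e^*/h\rceil$ over part $i$. Then

$$\|z\|_p\le\mathrm{OPT}/h+s^{1/p}\le2s^{1/p}.$$

Hölder's inequality gives $\sum_iz_i\le2s$, so this $z$ is tried. The resulting $d$ dominates $d^*$ and is therefore feasible. Its norm is at most $h\lceil n/s\rceil^{1/p}\|z\|_p\le4\lceil n/s\rceil^{1/p}\,\mathrm{OPT}$.

(2) By padding with loops, assume $n=3r$. Let $A$ consist of $2r$ vectors in general position in $\mathbb R^r$. Choose a uniformly random $s$-subset $D\subseteq A$. Let $F$ consist of $r$ copies of a generic vector $f$ in the span of $D$. Give $A$ weight $0$ and $F$ weight $1$. Raising $D$ to $1$ shows that $\mathrm{OPT}\le s^{1/p}$.

A set $J\subseteq A$ with $|J|<r$ spans $f$ exactly when $D\subseteq J$. For fixed $J$, this has probability at most $2^{-s}$.

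A successful output $w'$ has $\|w'-w\|_p<r^{1/p}/2$, so fewer than $r$ weights change by $1/2$ or more. Some copy of $f$ retains weight above $1/2$. The set $J=\{e\in A:w'(e)>1/2\}$ then has fewer than $r$ elements and, by (1), contains $D$.

Fix the random bits of an algorithm making at most $q$ queries. Run it against the oracle that declares a set independent exactly when it has at most $r$ elements and at most one copy of $f$. The true oracle differs only on queries $J+f$ with $|J|<r$ and $D\subseteq J$. Success therefore requires $D$ to lie in one of at most $q+1$ fixed sets of size less than $r$. Its probability is at most $(q+1)2^{-s}$. ∎

## 6. Proof of Theorem D

Fix a basis $B\subseteq A$, and let $C(B,f)$ denote the fundamental circuit of $f$. By [1, Lemma 5.6 and Remark 5.7], the feasible integer vectors for IM-All ($\gamma=0$) and IM-Only ($\gamma=1$) are described by two conditions:

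- $w'$ is constant on each connected component of $M|A$;
- $w'(e)\ge w'(f)+\gamma$ for all $f\in F$ and $e\in C(B,f)-f$.

These form a polynomial-size system of difference inequalities. A separable convex function can be minimized over the integer points of a bounded totally unimodular system in polynomial time [19]. The feasible vector equal to $1$ on $A$ and $0$ on $F$ supplies a bounding box for the optimum. This solves IM-All and IM-Only.

For IM-Not-All and IM-Not-Only, we must violate one inequality of the corresponding system. If $w$ already does so, we are done. Otherwise, consider an inequality with slack $s$. By convexity, its cheapest violation moves its two coordinates by $\lfloor(s+1)/2\rfloor$ and $\lceil(s+1)/2\rceil$. Trying all inequalities solves both problems.

For IM-Not-Exists, take a binary matroid and a nonloop $f$. Let $c+1$ be the minimum size of a cocircuit containing $f$. Computing $c$ is NP-hard, since in the dual matroid it is the coset-weight problem [20].

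Put $F=\{f\}$, $w(f)=1-n$, and $w=0$ on $A$. By (1), an integer vector $w'$ is feasible for IM-Not-Exists exactly when some cocircuit $C^*\ni f$ has $w'(e)\le w'(f)-1$ for all $e\in C^*-f$. If $f$ is raised by $a$, these elements must be lowered by $(n-a)^+$. So the $p$th power of the optimum is

$$h(c)=\min_{a\in\{0,\dots,n\}}\big(a^p+c(n-a)^p\big).$$

For $c\le n-1$ and $p\ge2$, we have $h(c)\le(n-1)^p+c<n^p$. Every minimizer therefore has $a<n$, which gives $h(c-1)<h(c)$ for $1\le c\le n-1$. Thus the optimum determines $c$. All weights have absolute value below $n$, so the hardness is strong. ∎
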